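\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Lb}{\Lambda}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{On Minkowskian sublattices in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Watson's index problem asks which groups and codes arise as the quotient of an $n$-dimensional lattice by a sublattice spanned by representatives of its successive minima. The answer is known for $n\le 9$. We solve the problem for groups asymptotically, and show that a single lattice accounts for all of them: there is a perfect lattice of dimension $(1+o(1))n$ whose sublattices spanned by minimal vectors give every quotient that exists in dimension~$n$. We also show that there are $\exp(\frac12n^2\log n+O(n^2))$ codes in dimension~$n$, and deduce that no such lattice exists for codes.
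\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Lb$ be a lattice in an $n$-dimensional Euclidean space. We write $|x|$ for the length of a vector and call $|x|^2$ its \emph{norm}. The \emph{minimum} of $\Lb$ is the least norm of a non-zero vector, and the vectors attaining it are the \emph{minimal vectors}. A sublattice $\Lb'$ is \emph{Minkowskian} if it is spanned by independent vectors $e_1,\dots,e_n$ representing the successive minima of~$\Lb$. Taking coordinates with respect to the $e_i$ identifies $\Lb/\Lb'$ with a finite subgroup of $(\Q/\Z)^n$. This subgroup is the \emph{code} of the pair $(\Lb,\Lb')$; we consider it up to permutations and sign changes of the coordinates. A group or a code obtained in this way is said to \emph{exist in dimension~$n$}.

By \cite[Theorem~1.5]{Mar01}, nothing is lost by assuming that all the $e_i$ are minimal vectors. They then form a \emph{frame} of~$\Lb$. The \emph{index system} $\cI(\Lb)$ is the set of isomorphism types of the groups $\Lb/\Lb'$, where $\Lb'$ is spanned by a frame. The pair is \emph{free} if $\Lb$ has no minimal vectors besides the $\pm e_i$.

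\smallskip

The groups and codes that exist were determined by Watson \cite{Wat71} for $n\le6$, by Ryshkov \cite{Rys76} for $n=7$, by Zahareva \cite{Zah80} and Martinet \cite{Mar01} for $n=8$, and, with computer assistance, by Keller, Martinet and Sch\"urmann \cite{KMS12} for $n=9$. Index systems in low dimensions are studied further in \cite{Mar12}, and \cite{MS12} gives an application to bases of minimal vectors.

A striking feature of these classifications is the role of a few individual lattices. In dimensions $4$, $7$ and $8$, the root lattices $\mathbb D_4$, $\mathbb E_7$ and $\mathbb E_8$ are \emph{universal}: their index systems contain every group that exists in their dimension. There is no universal lattice in dimensions $6$ and $9$, but the laminated lattice $\Lb_9$ misses only one group. The authors of \cite[Section~8]{KMS12} point out that they know of nothing comparable in higher dimensions.

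\smallskip

Our main result is that universality holds in all large dimensions, if one allows a vanishing proportion of additional dimensions. The \emph{rank} $\rk G$ of a finite Abelian group is its least number of generators. A group that exists in dimension at most $n$ has rank at most~$n$ and order at most $n^{n/2}$; see Section~\ref{sec:bounds}. Throughout, $\log$ is the natural logarithm and
$$\delta_n=\frac{\log\log n}{\log n}.$$

\begin{theorem}\label{thm:universal}
For every sufficiently large $n$ there is a perfect lattice $U_n$ of dimension at most $(1+250\,\delta_n)\,n$ whose index system contains every Abelian group of rank at most $n$ and order at most $n^{n/2}$. In particular, $\cI(U_n)$ contains the index system of every lattice of dimension at most~$n$.
\end{theorem}

For instance, every positive integer up to $n^{n/2}$ is the index of a sublattice spanned by a frame of~$U_n$. The number of additional dimensions needed for the first assertion is optimal up to a factor $O(\log\log n)$; see Remark~\ref{rem:sharp}.

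If the lattice may depend on the group, then the frame can be taken orthonormal and the pair free.

\begin{theorem}\label{thm:free}
Let $n$ be sufficiently large, and let $G$ be an Abelian group with
$$\rk G\le(1-2\delta_n)\,n\qquad\text{and}\qquad |G|\le\frac12\Bigl(\frac n{2\pi e}\Bigr)^{n/2}.$$
Then $G\cong\Lb/\Z^n$ for a lattice $\Lb\supseteq\Z^n$ whose minimal vectors are exactly those of~$\Z^n$.
\end{theorem}

Let $n_0(G)$ be the least dimension in which $G$ exists, and $n_1(G)$ the least dimension in which it exists for a free pair. These numbers are tabulated in \cite[Table~1]{KMS12} for $|G|\le8$. Let $\imath_n$ be the largest order of a group that exists in dimension~$n$.

\begin{corol}\label{cor:threshold}
As $|G|\to\infty$, uniformly over all finite Abelian groups,
$$n_0(G)\sim n_1(G)\sim\max\Bigl(\rk G,\ \frac{2\log|G|}{\log\log|G|}\Bigr).$$
Moreover, $\log\imath_n=\frac12n\log n+O(n)$.
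\end{corol}

Codes are far more numerous than groups, and the analogue of Theorem~\ref{thm:universal} fails for them.

\begin{theorem}\label{thm:codes}
The number $c_n$ of codes that exist in dimension $n$ satisfies
$$\log c_n=\tfrac12n^2\log n+O(n^2).$$
A lattice whose frames realize all of these codes, extended by zero coordinates, has dimension at least $(1-o(1))\,n\sqrt{\frac12\log_2n}$.
\end{theorem}

All of these statements are asymptotic. They do not determine the constant hidden in the estimate for $\imath_n$, where the same gap remains as for the Hermite constant. Nor do they settle the value $\imath_{10}=32$ suggested in~\cite{KMS12}.

\smallskip

Theorems~\ref{thm:free} and~\ref{thm:codes} rest on the Minkowski--Hlawka method of averaging over codes (compare Rush \cite{Rus89}), which we apply uniformly in the group. That method gives a different lattice for each group, and Theorem~\ref{thm:universal} needs another approach. We present every group by sparse relations whose coefficients are slightly smaller than $\sqrt n$. We then build one lattice in which all relations of this shape are represented by minimal vectors. Thus relations of very different lengths have to lift to vectors of exactly the same length, no shorter vectors may appear, and only $o(n)$ further dimensions are available.

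One ingredient comes from complexity theory. Lattices with many close vectors that project onto a whole cube go back to Ajtai \cite{Ajt98} and Micciancio \cite{Mic01}. Bennett and Peikert \cite{BP23} obtained them from Reed--Solomon codes, that is, essentially from Craig's lattices \cite{Cra78}. These lattices were recently used to produce large kissing numbers \cite{LK26,BHLS26}. We use such a lattice only in dimension $(\log n)^{O(1)}$.

\smallskip

The paper is divided as follows.

\smallskip\noindent
Section~\ref{sec:bounds} recalls the classical bounds and proves Theorem~\ref{thm:free} and Corollary~\ref{cor:threshold}. Section~\ref{sec:codes} contains the proof of Theorem~\ref{thm:codes}.

\smallskip\noindent
Section~\ref{sec:present} is the algebraic half of the proof of Theorem~\ref{thm:universal}. It presents all the groups in question by relations drawn from one fixed list.

\smallskip\noindent
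Sections~\ref{sec:aux} and~\ref{sec:lift} are the geometric half. After three auxiliary constructions, we lift the whole list to minimal vectors of a single lattice.

\smallskip\noindent
Section~\ref{sec:universal} puts the two halves together.

\section{Bounds and random codes}\label{sec:bounds}

Let $\gamma_n$ be the Hermite constant. A group $G$ that exists in dimension $n$ is a quotient of a free Abelian group of rank~$n$, and Hadamard's inequality bounds its order \cite[Proposition~2.1]{KMS12}. Thus
\begin{equation}\label{eq:necessary}
\rk G\le n,\qquad |G|\le\gamma_n^{n/2}\le n^{n/2}.
\end{equation}

For constructions in the opposite direction, let $\phi\colon G\to(\R/\Z)^n$ be a uniformly random homomorphism. Let $\Lb_\phi\subset\R^n$ be the inverse image of $\phi(G)$. If $\phi$ is injective, then $\Lb_\phi/\Z^n\cong G$. Characters of a subgroup extend to~$G$, so if $g\in G$ has order~$d$, then $\phi(g)$ is uniformly distributed in $(\frac1d\Z/\Z)^n$.

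\begin{prop}\label{prop:random}
Under the hypotheses of Theorem~\ref{thm:free}, with probability at least $\frac12-o(1)$ the map $\phi$ is injective and all vectors of $\Lb_\phi\smallsetminus\Z^n$ have length greater than~$1$. The error term is uniform in~$G$.
\end{prop}

\begin{proof}
Let $Z(R)$ be the number of $z\in\Z^n$ with $|z|\le R$. If $g\ne0$ has order~$d$, then $\phi(g)$ has a representative of length at most $1$ with probability at most $d^{-n}Z(d)$. This includes the event $\phi(g)=0$. It suffices to show that these bounds sum to at most $\frac12+o(1)$.

Poisson summation gives
\begin{equation}\label{eq:theta}
Z(R)\le e^{n/2}\sum_{z\in\Z^n}e^{-n|z|^2/(2R^2)}
=\Bigl(\frac{2\pi eR^2}n\Bigr)^{n/2}\Bigl(\sum_{j\in\Z}e^{-2\pi^2R^2j^2/n}\Bigr)^n .
\end{equation}
The last factor is $1+o(1)$, uniformly for $R\ge R_0:=\sqrt{n\log n}$. Hence the elements of order at least $R_0$ contribute at most $(1+o(1))|G|(2\pi e/n)^{n/2}\le\frac12+o(1)$.

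There are at most $d^{\rk G}$ elements of order~$d$, so together they contribute at most $d^{-2\delta_nn}Z(d)$. For $n^{1/3}\le d<R_0$ we use $Z(d)\le Z(R_0)$ and \eqref{eq:theta}, and find that this is at most
$$2(\log n)^{-2n/3}(2\pi e\log n)^{n/2}=o(1/n).$$
For $2\le d<n^{1/3}$, note that an integral vector of length at most $d$ is a signed sum of at most $d^2$ standard basis vectors. The contribution is therefore at most $2^{-2\delta_nn}(2n+1)^{n^{2/3}}=o(1/n)$. There are fewer than $n$ values $d<R_0$, and the result follows.
\end{proof}

This proves Theorem~\ref{thm:free}.

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $\nu$ be the least positive integer with $\rk G\le\nu$ and $|G|\le\nu^{\nu/2}$. As $|G|\to\infty$, it is asymptotic to the maximum in the statement. By \eqref{eq:necessary} we have $\nu\le n_0(G)\le n_1(G)$. For large~$\nu$, both hypotheses of Theorem~\ref{thm:free} hold with $n=\lceil(1+3\delta_\nu)\nu\rceil$. Hence $n_1(G)\le(1+o(1))\nu$. The estimate for $\imath_n$ follows from \eqref{eq:necessary} and from Theorem~\ref{thm:free} for cyclic groups.
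\end{proof}

We shall also need a dual form of this construction. It uses two standard facts about a lattice $\Lb$ of dimension~$k$.
\begin{itemize}
\item[(F1)] If every non-zero vector of $\Lb$ has length at least $\epsilon$, then the dual lattice $\Lb^*$ contains $k$ independent vectors of length at most $k/\epsilon$ \cite[Theorem~2.1]{Ban93}.
\item[(F2)] If $\Lb$ contains $k$ independent vectors of length at most~$R$, then it has a basis of vectors of length at most $\max(1,k/2)R$ \cite[Chapter~V, Lemma~8]{Cas59}.
\end{itemize}

\begin{lemma}\label{lem:short}
Let $G$ be an Abelian group of order $\Delta$, and let $B\ge\rk G+2$. There is a surjection $\Z^B\to G$ whose kernel has a basis of vectors of length at most $3B^2\Delta^{1/B}$.
\end{lemma}

\begin{proof}
Choose $\phi\colon G\to(\R/\Z)^B$ at random. For a prime $p$, the group $G$ has fewer than $p^{B-2}/(p-1)$ subgroups of order~$p$, and $\phi$ kills each of them with probability $p^{-B}$. So $\phi$ fails to be injective with probability at most
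$$\sum_{d\ge2}\frac1{d^2(d-1)}=2-\zeta(2)<\frac12.$$
Put $\epsilon=\frac16\Delta^{-1/B}$, and let $g\in G$ have order~$d$. Consider the event that $\phi(g)$ has a non-zero representative of length at most~$\epsilon$. It is impossible if $d\epsilon<1$. Otherwise its probability is at most $(2d\epsilon+1)^Bd^{-B}\le(3\epsilon)^B=2^{-B}/\Delta$. The sum over $g$ is at most $\frac14$.

Hence there is a lattice $\Lb\supseteq\Z^B$ with $\Lb/\Z^B\cong G$ and with no non-zero vector of length at most~$\epsilon$. Then $\Lb^*\subseteq\Z^B$, and $\Z^B/\Lb^*$ is the character group of $\Lb/\Z^B$, hence isomorphic to~$G$. Now apply (F1) and (F2).
\end{proof}

\section{Counting codes}\label{sec:codes}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
For large $n$, choose a prime $p$ between $\frac14(n/2\pi e)^{n/2}$ and $\frac12(n/2\pi e)^{n/2}$. By Proposition~\ref{prop:random}, at least a third of the $p^n$ homomorphisms $\Z/p\Z\to(\R/\Z)^n$ define a free pair. A subgroup of order $p$ is the image of $p-1$ of them, and it has at most $2^nn!$ images under signed permutations. Therefore
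$$c_n\ge\frac{p^{n-1}}{3\cdot2^nn!}=\exp\bigl(\tfrac12n^2\log n-O(n^2)\bigr).$$

Conversely, by \eqref{eq:necessary} and duality, a code is determined by a sublattice of $\Z^n$ of index at most $X=n^{n/2}$. Counting Hermite normal forms, we obtain
$$c_n\le\sum_{d_1\cdots d_n\le X}\ \prod_{i=1}^nd_i^{\,i-1}
\le X^{n+1}\prod_{i=1}^n\zeta(n+2-i)=O(X^{n+1}).$$
This proves the first assertion.

A lattice $\Lb$ of dimension $k$ has fewer than $2^k$ pairs of minimal vectors, because distinct pairs lie in distinct non-zero classes modulo~$2\Lb$. It therefore realizes at most $2^{k^2}$ codes. Inequivalent codes of length $n$ remain inequivalent when zero coordinates are added. So a lattice realizing all of them satisfies $2^{k^2}\ge c_n$, which is the second assertion.
\end{proof}

\section{Presenting groups by short relations}\label{sec:present}

Write $\Z^{m\times w}$ for the group of integral matrices with $m$ rows and $w$ columns. We regard its standard basis as a set of $mw$ generators, and its elements as relations between them.

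\begin{defi}\label{def:admissible}
Fix positive integers $m$ and $w$, a power of two $b\ge2$, and a subset $P$ of the standard basis of $\Z^{m\times w}$. The elements of $P$ are called \emph{ports}. A matrix in $\Z^{m\times w}$ is \emph{admissible} if
\begin{enumerate}
\item its non-zero entries lie in a single row and have absolute value less than~$b$, or
\item it is the difference of two distinct ports.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:present}
Let $n$ be sufficiently large, and put
$$L=\lceil\log n\rceil,\quad m=\lceil n/L^2\rceil,\quad B=\lceil(1+240\,\delta_n)L^2\rceil,\quad w=B+3L.$$
Let $P$ consist of the last $3L$ generators of each row. There is a power of two $b\ge2$, with $b=O(\sqrt n\,L^{-72})$, such that every Abelian group of rank at most $n$ and order at most $n^{n/2}$ is the quotient of $\Z^{m\times w}$ by the span of $mw$ admissible matrices.
\end{prop}

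A cyclic factor may be much too large for one row. We shall cut it into steps of Horner's rule, which communicate through the ports. The next lemma shows that one row can hold several such steps together with a finite group.

\begin{lemma}\label{lem:row}
Let $F$ be a finite Abelian group, and let $0\le a_j<D_j$ be integers for $1\le j\le c$. Put
$$A=F\oplus\bigoplus_{j=1}^c(\Z x_j\oplus\Z g_j),\qquad x'_j=D_jx_j+a_jg_j,\qquad \Delta=|F|\,D_1\cdots D_c .$$
If $B\ge\rk F+c+2$, there is a surjection $\psi\colon\Z^{B+3c}\to A$ that sends the last $3c$ basis vectors to the elements $x_j,g_j,x'_j$, and whose kernel has a basis with all entries less than $3B^4\Delta^{1/B}$ in absolute value.
\end{lemma}

\begin{proof}
The elements $g_j,x_j'$ form a basis of a free subgroup $A_0$, and a basis of $A\otimes\R$. The \emph{coordinates} of an element of $A$ will refer to this real basis. The coordinates of $x_j=(x_j'-a_jg_j)/D_j$ lie in $[-1,1]$.

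The group $A/A_0\cong F\oplus\bigoplus_j\Z/D_j\Z$ has order $\Delta$ and rank at most $B-2$. Lemma~\ref{lem:short} gives a surjection $\Z^B\to A/A_0$ whose kernel $R$ has a basis $r_1,\dots,r_B$ of vectors of length at most $\rho=3B^2\Delta^{1/B}$. Lift the images of the standard basis vectors to elements of $A$ with coordinates in $[0,1)$. Together with the prescribed images of the last $3c$ basis vectors, which we denote by $[x_j],[g_j],[x'_j]$, these lifts define a surjection~$\psi$.

For each $j$, choose $v_j\in\Z^B$ mapping to the class of $x_j$ in $A/A_0$. After reduction modulo $R$ we have $|v_j|\le B\rho/2$. The $B+c$ vectors $r_i$ and $v_j-[x_j]$ are sent by $\psi$ to elements of~$A_0$. The coordinates of these elements are integers of absolute value at most $B^{3/2}\rho/2+1<B^2\rho$. Subtracting the corresponding combinations of the $[g_j]$ and $[x'_j]$, we get $B+c$ elements of $\ker\psi$ whose entries are less than $B^2\rho$ in absolute value.

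They generate $\ker\psi$. Indeed, starting from any element of the kernel, we can use them first to remove the terms $[x_j]$, and then to remove the component in $\Z^B$, which by then lies in~$R$. What remains is a relation between the $g_j$ and $x'_j$, hence zero. As $\ker\psi$ has rank $B+c$, they form a basis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:present}]
Write the given group $G$ as a direct sum of at most $n$ cyclic groups. Put $D=n^L$. Call a factor \emph{small} if its order is at most~$D$, and \emph{large} otherwise.

\smallskip\noindent\emph{Cutting the large factors.}
For a large factor $\Z/d\Z$, let $\kappa=\lceil\log d/\log D\rceil$ and $D'=\lfloor d^{1/\kappa}\rfloor+1$. Then
$$\kappa\le\frac{2\log d}{\log D},\qquad D'\le2D,\qquad d<(D')^\kappa\le2^\kappa d .$$
Write $d=\sum_{j=1}^\kappa a_j(D')^{\kappa-j}$ with $0\le a_j<D'$. To the digit $a_j$ we attach a \emph{step}, namely the group $\Z x_j\oplus\Z g_j$ with its element $x'_j=D'x_j+a_jg_j$. The quotient of the direct sum of these $\kappa$ steps by the $2\kappa$ relations
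\begin{equation}\label{eq:links}
x_1=0,\qquad x_{j+1}=x'_j,\quad g_{j+1}=g_j\quad(1\le j<\kappa),\qquad x'_\kappa=0
\end{equation}
is $\Z/d\Z$. Indeed, all but the last relation leave the infinite cyclic group generated by~$g_1$, in which $x'_\kappa=dg_1$. The total number of steps, over all large factors, is at most $2\log|G|/\log D\le n/L$.

\smallskip\noindent\emph{Distributing the pieces.}
Give a small factor $\Z/d\Z$ the weight $\log d$, and a step the weight $\log D'$. Deal the small factors cyclically to the $m$ rows in order of decreasing weight, and then do the same with the steps. Each row receives at most $L^2$ small factors and at most $L$ steps. In each of the two deals, a row receives at most the average weight per row plus the weight of the heaviest piece. So the total weight $\log\Delta_i$ in row $i$ satisfies
$$\log\Delta_i\le\frac1m\Bigl(\log|G|+\frac nL\log2\Bigr)+2\log(2D)\le\bigl(\tfrac12L^2+3L\bigr)\log n .$$
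Put $\eta=240\,\delta_n$. For large $n$ we have $\eta\le\frac12$, and hence
$$\frac{\log\Delta_i}B\le\frac{\log n}{2(1+\eta)}+3\le\Bigl(\frac12-\frac\eta3\Bigr)\log n+3=\frac12\log n-80\log\log n+3 .$$
Let $b$ be the least power of two with $b\ge3e^3B^4\sqrt n\,(\log n)^{-80}$. It does not depend on~$G$, and $2\le b=O(\sqrt n\,L^{-72})$ for large~$n$.

\smallskip\noindent\emph{The relations.}
Let $A_i$ be the direct sum of the small factors and the $c_i$ steps dealt to row~$i$. Since $B\ge L^2+L+2$ for large~$n$, Lemma~\ref{lem:row} applies to~$A_i$. We use the first $B$ generators of the row and $3c_i$ of its ports, and set the remaining ports equal to zero. This gives $w-2c_i$ admissible relations in row~$i$, with quotient~$A_i$, and each element $x_j,g_j,x'_j$ is the image of a port of its own.

Each relation \eqref{eq:links} is now expressed by a port or a difference of two ports, so it is admissible as well. There are $2\sum_ic_i$ of these relations. Altogether we have $mw$ admissible relations, and the quotient is~$G$.
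\end{proof}

\section{Three auxiliary constructions}\label{sec:aux}

\subsection{A lattice of triangles}\label{subsec:triangles}

Let $q$ be a positive integer. Let $V$ be the disjoint union of two copies of $\{1,\dots,q\}$ and one copy of $\{1,\dots,2q\}$. We call its elements \emph{vertices}, and denote the standard basis of $\Z^V$ by $f_i$, $f'_j$, $f''_k$. Put
$$T=\Bigl\{(x,x',x'')\in\Z^V:\ \sum x_i=\sum x'_j=\sum x''_k,\ \ \sum ix_i+\sum jx'_j=\sum kx''_k\Bigr\}.$$
This lattice contains the $q^2$ \emph{triangles} $f_i+f'_j+f''_{i+j}$, which we identify with their supports. A vertex lies in at most $q$ triangles, and two distinct vertices lie in at most one.

\begin{lemma}\label{lem:T}
Every non-zero vector of $T$ has at least three non-zero coordinates. The lattice $T$ has a basis of $4q-3$ vectors of norm at most~$6$.
\end{lemma}

\begin{proof}
If the common sum of the three parts is non-zero, then each part is non-zero. If it is zero, then each non-zero part has at least two non-zero coordinates. A non-zero vector with at most two non-zero coordinates would thus be a multiple of the difference of two basis vectors in one part, and this violates the last equation.

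Put $\partial_i=f_{i+1}-f_i$, and define $\partial'_j$ and $\partial''_k$ likewise. The vectors of $T$ with common sum zero are the integral combinations $\sum\alpha_i\partial_i+\sum\alpha'_j\partial'_j+\sum\alpha''_k\partial''_k$ with $\sum\alpha_i+\sum\alpha'_j=\sum\alpha''_k$. Hence a basis of $T$ consists of one triangle, the vectors $\partial_i+\partial''_1$ and $\partial'_i+\partial''_1$ for $1\le i<q$, and the vectors $\partial''_k-\partial''_1$ for $2\le k<2q$.
\end{proof}

Next we select many more than $\dim T$ triangles without creating short dependencies. The proof uses the deletion method, as is usual for sparse parity check matrices (compare \cite{LPS97}).

\begin{lemma}\label{lem:expander}
Let $K,\theta\ge1$ and $q\ge K(2^{14}\theta)^4$. There is a set of at least $\theta q$ triangles such that any $j$ of them, with $2\le j\le K$, cover at least four vertices exactly once.
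\end{lemma}

\begin{proof}
Call a set of $j$ triangles, $2\le j\le K$, \emph{bad} if it is connected (through shared vertices) and covers at most three vertices exactly once. It suffices to avoid bad sets. For then a set of between $2$ and $K$ triangles either has a connected component with at least two triangles, which is not bad, or consists of disjoint triangles.

A bad set of $j$ triangles covers at most $(3j+3)/2$ vertices. We explore it as follows. Start with one of its triangles, for which there are at most $q^2$ choices. List the vertices in order of appearance. Go through this list, and for the current vertex add, one at a time, the remaining triangles of the set that contain it.

For each of the $j-1$ additions, record the position of the current vertex in the list. These positions form a non-decreasing sequence in $\{1,\dots,3j\}$, so there are at most $2^{4j}$ possibilities. Record also whether the added triangle contains a second vertex that is already listed. If it does, there are at most $3j\le q$ choices for the triangle. If it does not, there are at most $q$ choices, and two new vertices appear. The latter case occurs at most $3(j-1)/4$ times. So the number of bad sets of size $j$ is at most
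$$2^{5j}\,q^{j+1}\,(3j/q)^{(j-1)/4}.$$

Keep each triangle independently with probability $2\theta/q$. The expected number of triangles kept is $2\theta q$. The expected number of bad sets kept is at most
$$64\,\theta q\sum_{2\le j\le K}\bigl(64\,\theta\,(3j/q)^{1/4}\bigr)^{j-1}\le64\,\theta q\sum_{j\ge2}128^{1-j}<\theta q .$$
For some outcome, deleting one triangle from each bad set leaves at least $\theta q$ triangles.
\end{proof}

\subsection{A lattice of digits}

The first two paragraphs of the following proof are the known argument mentioned in the introduction \cite{Cra78,Mic01,BP23}. We include it because we need both the exact minimum and some control of a kernel.

\begin{lemma}\label{lem:digits}
Let $w,\beta\ge1$ be integers, and put $b=2^\beta$, $h=w(\beta+1)$ and $\mu=4h$. There are an integer $p\le512h^4$, a lattice $M\subset\Z^p$ of minimum~$\mu$, and a homomorphism $\ell\colon M\to\Z^w$ such that:
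\begin{enumerate}
\item every vector of $\Z^w$ with entries less than $b$ in absolute value is the image of a minimal vector of~$M$;
\item $|\ell(u)|^2\le2b^2|u|^2$ for all $u\in M$;
\item $\ker\ell$ has a basis of vectors of length at most $6hp\sqrt\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a prime $p$ with $\mu^4\le p\le2\mu^4$, and index the coordinates of $\Z^p$ by~$\F_p$. Sort the $\mu$-element subsets of $\F_p$ by their power sums of degrees $1,\dots,2h-1$. Some class $\cF$ has at least $(p/\mu)^\mu p^{1-2h}\ge p^{h+1}$ members. We identify these members with their indicator vectors, and let $M$ be the lattice they generate.

Let $u=\sum_{v\in\cF}c_vv\ne0$, with $c_v\in\Z$. If $\sum c_v\ne0$, then the coordinate sum of $u$ is a non-zero multiple of~$\mu$, so $|u|^2\ge\mu$. Otherwise, the positive and negative parts of $u$ are disjoint multisets in~$\F_p$ of a common size $k\ge1$, and their power sums agree in degrees below~$2h$. If $k<2h$, Newton's identities would force the two multisets to be equal. Hence $|u|^2\ge2k\ge\mu$. So $M$ has minimum~$\mu$, and the members of $\cF$ are minimal vectors. By the Sauer--Shelah lemma \cite{Sau72}, a family of more than $\sum_{i<h}\binom pi$ vectors in $\{0,1\}^p$ takes all values in $\{0,1\}^h$ on some set of $h$ coordinates. This applies to~$\cF$, since the sum is less than~$p^h$.

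Call these $h$ coordinates the \emph{digits}, and label them by the pairs $(s,j)$ with $1\le s\le w$ and $0\le j\le\beta$. Define
$$\ell(u)_s=\sum_{j<\beta}2^ju_{s,j}-2^\beta u_{s,\beta}.$$
Property (1) is binary expansion, and (2) follows from the Cauchy--Schwarz inequality.

For each digit $(s,j)$, let $d_{s,j}$ be a difference of two members of $\cF$ that has this digit equal to $1$ and all other digits equal to~$0$. Then $M$ is generated by the $d_{s,j}$ and by the vectors $v-\sum v_{s,j}d_{s,j}$ for $v\in\cF$. The latter have all digits zero. It follows that $\ker\ell$ is spanned over $\Q$ by the latter vectors, the vectors $2d_{s,j}-d_{s,j+1}$ for $j\le\beta-2$, and the vectors $2d_{s,\beta-1}+d_{s,\beta}$. Each of these is a signed sum of at most $6h$ minimal vectors, so (3) follows from~(F2).
\end{proof}

\subsection{Splitting a vector into minimal vectors}

The last construction glues in a scaled copy of the dual root lattice $\mathbb A_{k-1}^*$.

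\begin{lemma}\label{lem:split}
Let $\Lb$ be a lattice of minimum~$1$, let $v\in\Lb$, and let $k\ge\max(4,3|v|)$ be an integer. There is a lattice $\Lb^+\supset\Lb$ of minimum~$1$, with minimal vectors $z_1,\dots,z_k$, such that $z_1+\dots+z_k=v$ and
$$\Lb^+=\Lb\oplus\Z z_1\oplus\dots\oplus\Z z_{k-1}$$
as an Abelian group.
\end{lemma}

\begin{proof}
In a $(k-1)$-dimensional space orthogonal to~$\Lb$, take a regular simplex with vertices $s_1,\dots,s_k$ of sum zero and of norm $\omega=1-|v|^2/k^2\ge\frac89$. Put $z_i=v/k+s_i$, and let $\Lb^+$ be generated by $\Lb$ and the~$z_i$. Then $|z_i|=1$, and only the claim about the minimum needs proof.

Consider $x+\sum c_iz_i$ with $x\in\Lb$ and $c_i\in\Z$. If all the $c_i$ are equal, this vector lies in~$\Lb$. If $(c_i)$ differs from a constant vector by plus or minus a standard basis vector, it has the form $x'\pm z_i$ with $x'\in\Lb$. Since $|v/k|\le\frac13$, its norm is
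$$|x'\pm v/k|^2+\omega\ge|v/k|^2+\omega=1.$$
In the remaining cases, either the $c_i$ take two adjacent values, each at least twice, or their range is at least~$2$. Either way $\sum_{i<j}|c_i-c_j|\ge2(k-2)$. The component orthogonal to $\Lb$ then has norm
$$\frac\omega{k-1}\sum_{i<j}(c_i-c_j)^2\ge\frac89\cdot\frac{2(k-2)}{k-1}>1 .\qedhere$$
\end{proof}

\section{Lifting relations to minimal vectors}\label{sec:lift}

The following proposition is the main step. The rank it gives for the kernel will be negligible compared with~$mw$.

\begin{prop}\label{prop:lift}
There is an absolute constant $C_0$ with the following property. Let $m,w,P$ and $b=2^\beta$ be as in Definition~\ref{def:admissible}, put $h=w(\beta+1)$, and assume that
$$m\ge C_0\,h^{46}\,b^2 .$$
Then there are a lattice $U$ and a surjective homomorphism $\pi\colon U\to\Z^{m\times w}$ such that:
\begin{enumerate}
\item every admissible matrix is the image of a minimal vector of~$U$;
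\item $\ker\pi$ has a basis of minimal vectors of~$U$, and its rank is at most $m+5|P|$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $p,M,\ell$ and $\mu=4h$ from Lemma~\ref{lem:digits}, and put
$$K=8\mu b^2,\qquad\theta=216\,hp^2,\qquad q=\lceil m/\theta\rceil .$$
Since $\theta=O(h^9)$, a suitable $C_0$ ensures that $q\ge K(2^{14}\theta)^4$ and $q\le2m/\theta$. Let $T\subset\Z^V$ be the lattice of Section~\ref{subsec:triangles} for this~$q$. Choose distinct triangles $t_1,\dots,t_m$ from the set given by Lemma~\ref{lem:expander}, and let $H$ be the $V\times m$ matrix with these columns.

\smallskip\noindent\emph{Step 1: the lattice.}
Regard an element $y\in T\otimes M$ as a $V\times p$ matrix. Its columns lie in $T$ and its rows lie in~$M$. Let $\ell(y)$ be the $V\times w$ matrix obtained by applying $\ell$ to each row. For any matrix, $|\cdot|^2$ denotes the sum of the squares of its entries. Define
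$$\Lb=\{(r,y)\in\Z^{m\times w}\oplus(T\otimes M):\ Hr=\ell(y)\},$$
and equip $\Lb$ with the quadratic form
$$Q(r,y)=|y|^2+\frac{3|r|^2-|\ell(y)|^2}{8b^2}.$$
By Lemma~\ref{lem:digits}(2),
\begin{equation}\label{eq:positive}
Q(r,y)\ge\frac34|y|^2+\frac{3|r|^2}{8b^2},
\end{equation}
so $Q$ is positive definite.

\smallskip\noindent\emph{Step 2: the minimum.}
We claim that $Q(r,y)\ge3\mu$ for all non-zero $(r,y)\in\Lb$. If $y$ has at least four non-zero rows, then $|y|^2\ge4\mu$, and the claim follows from \eqref{eq:positive}. It also follows from \eqref{eq:positive} if $|r|^2\ge K$.

Assume then that $y$ has at most three non-zero rows and that $|r|^2<K$. The matrix $Hr=\ell(y)$ has at most three non-zero rows, and each column of $r$ has fewer than $K$ non-zero entries. If a column of $r$ had two or more non-zero entries, then by the choice of the $t_i$ the corresponding column of $Hr$ would have at least four. So each column of $r$ has at most one non-zero entry, and hence
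$$|\ell(y)|^2=|Hr|^2=3|r|^2,\qquad Q(r,y)=|y|^2 .$$
The first identity shows that $y\ne0$, since otherwise $r=0$ too. By Lemma~\ref{lem:T}, applied to a non-zero column, $y$ has at least three non-zero rows. Each of them has norm at least~$\mu$, and the claim follows.

\smallskip\noindent\emph{Step 3: relations within a row.}
Put $\pi(r,y)=r$. Let $r$ be admissible of the first kind, with $i$-th row $\rho$ and all other rows zero. By Lemma~\ref{lem:digits}(1), we have $\rho=\ell(u)$ for a minimal vector $u$ of~$M$. Then $(r,t_i\otimes u)$ belongs to $\Lb$ and has norm exactly~$3\mu$, so it is a minimal vector. In particular $\pi$ is surjective.

The kernel of $\pi$ is $T\otimes\ker\ell$, and on it $Q(0,y)=|y|^2$. Rescale $\Lb$ to minimum~$1$. Taking tensor products of the bases from Lemmas~\ref{lem:T} and~\ref{lem:digits}(3), we get a basis of $\ker\pi$. It consists of at most $4qp$ vectors, each of length at most
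$$\frac{\sqrt6\cdot6hp\sqrt\mu}{\sqrt{3\mu}}\le9hp .$$

\smallskip\noindent\emph{Step 4: differences of ports.}
The root lattice $\mathbb A_{|P|}$, scaled to minimum~$1$, has a basis $(\alpha_s)_{s\in P}$ such that all $\alpha_s$, and all $\alpha_s-\alpha_{s'}$ with $s\ne s'$, are minimal. Replace $\Lb$ by its orthogonal sum with this lattice, and extend $\pi$ by $\pi(\alpha_s)=s$. The minimum is still~$1$, and (1) now holds.

For each port $s$, Step~3 provides a minimal vector $v_s$ of the first summand with $\pi(v_s)=s$. A basis of the new kernel consists of the previous basis and the $|P|$ vectors $\alpha_s-v_s$, which have length~$\sqrt2$.

\smallskip\noindent\emph{Step 5: the kernel.}
Apply Lemma~\ref{lem:split} successively to each vector $v$ of this basis. We take $k=27hp$ for the vectors from Step~3, and $k=5$ for those from Step~4. Each time, extend $\pi$ by $\pi(z_i)=0$; this is consistent because $\pi(v)=0$. Replacing $v$ by $z_1,\dots,z_k$ turns a basis of the old kernel into a basis of the new one. The minimum stays equal to~$1$, so (1) is preserved.

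Let $U$ be the final lattice. The kernel of $\pi$ on $U$ has a basis of minimal vectors, and its rank is at most
$$4qp\cdot27hp+5|P|=\tfrac12\theta q+5|P|\le m+5|P| .\qedhere$$
\end{proof}

\section{Universal lattices}\label{sec:universal}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $L,m,B,w,P$ and $b=2^\beta$ from Proposition~\ref{prop:present}. Then $h=w(\beta+1)=O(L^3)$, and so
$$h^{46}b^2=O\bigl(nL^{138-144}\bigr)=o(m).$$
Hence Proposition~\ref{prop:lift} applies for large~$n$. Since $|P|=3Lm$, the resulting lattice satisfies
$$\dim U\le m(w+1)+5|P|=m(B+18L+1)=\bigl(1+240\,\delta_n+O(1/L)\bigr)n,$$
which is at most $(1+250\,\delta_n)n$ for large~$n$.

Let $G$ be an Abelian group of rank at most $n$ and order at most $n^{n/2}$. By Proposition~\ref{prop:present}, it is the quotient of $\Z^{m\times w}$ by $mw$ admissible matrices. These are independent, because $G$ is finite. Lift them to minimal vectors of~$U$, and adjoin a basis of $\ker\pi$ consisting of minimal vectors. The result is a frame of~$U$. Its span $U'$ contains $\ker\pi$, so
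$$U/U'\cong\Z^{m\times w}/\pi(U')\cong G .$$
Thus $G\in\cI(U)$.

Finally, $U$ has minimum $1$ and its minimal vectors span the space. A Gram matrix of $U$ therefore lies in the relative interior of a bounded face of the Ryshkov polyhedron \cite[Section~3]{KMS12}. Any vertex of this face is a perfect form on the same $\Z$-module, and all minimal vectors of $U$ remain minimal for it. The corresponding perfect lattice $U_n$ satisfies $\cI(U_n)\supseteq\cI(U)$. The last assertion of the theorem follows from \eqref{eq:necessary}.
\end{proof}

\begin{remark}\label{rem:sharp}
For large~$n$, a lattice whose index system contains all groups of rank at most $n$ and order at most $n^{n/2}$ has dimension $k\ge(1+2/\log n)\,n$. Indeed, $k\ge n$ by \eqref{eq:necessary}. The Kabatiansky--Levenshtein bound $\gamma_k\le(1.744+o(1))\,k/(2\pi e)$ (see \cite[Chapter~1]{CS99}) gives $\gamma_k\le k/9$ for large~$k$. If $k\le(1+2/\log n)n$, every index is therefore at most
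$$(k/9)^{k/2}\le\exp\Bigl(\frac n2\bigl(\log n+2-\log9+o(1)\bigr)\Bigr)<\lfloor n^{n/2}\rfloor .$$
\end{remark}

This lower bound concerns the full family of groups in Theorem~\ref{thm:universal}. We do not know how few additional dimensions suffice if one asks only for the groups that exist in dimension~$n$.

\end{document}
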